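# Inference for Autoregressive Networks with Dependent Edges and Arbitrarily Many Nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Fang, Kolaczyk, MacDonald and Yao (2024) derived a mixed normal limit for estimators in autoregressive networks with dependent edges. With $n$ snapshots and node-specific parameters, their theorem for the global parameters requires fewer than $n^{1/23}$ nodes. We construct estimators whose studentized errors are asymptotically standard normal for any number of nodes $p$. They need no stationarity, mixing or convergence of the conditional information. A general theorem assumes identification over time windows. It attains the optimal rate for every coordinate, and the Cramér–Rao variance when the information stabilizes. Its restriction on the number of parameters is optimal up to a logarithmic factor. For the transitivity model we obtain a normal limit at every parameter value, with no identification assumption, at the rate $(np)^{-1/2}$. We show that this is the minimax rate, even for the global parameters.

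*Key words*: dynamic networks, incidental parameters, martingale estimating equations, minimax rate, transitivity.

## 1 Introduction

Dependence between edges makes inference for a dynamic network difficult. Time averages need not stabilize when the network grows with the sample size, and node heterogeneity brings a diverging number of nuisance parameters.

Chang et al. (2024), henceforth CFKMY, introduced a class of autoregressive (AR) networks with both features. Their main result, Theorem 2, gives a mixed normal limit for each coordinate of a projected-score estimator. For their three models with node parameters, its growth condition reads $p\ll n^{1/23}(\log n)^{-9/23}$ for global parameters and $p\ll n^{1/21}(\log n)^{-3/7}$ for local ones. The theorem also assumes a small parameter space, identification from each single edge process (their Condition 3), and convergence of a projection vector and a conditional variance (their Conditions 4 and 5). We observe in Remark 1 that their Condition 3 fails in all three models.

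We remove the restriction on $p$ by using different estimators. Theorem 1 treats the general framework, with their Conditions 3–5 and the small parameter space replaced by one identification condition over time windows. Theorem 2 treats the transitivity model, their principal example, where no such condition is needed. Table 1 summarizes the results.

| | Range of $p$ | Rate: global; local | Limit |
|---|---|---|---|
| CFKMY, under their Conditions 1–5 | below $n^{1/23}$ or $n^{1/21}$ | $n^{-1/2}p^{-1}$; $(np)^{-1/2}$ | mixed normal |
| Theorem 1, windows of length $L$ | $L\log p=o(n)$; any $p$ if $L=1$ | same, optimal | normal |
| Corollary 1, persistence model | any $p\ge3$ | same, optimal | normal, efficient |
| Theorem 2, transitivity model | any $p\to\infty$ | $(np)^{-1/2}$ for both, minimax | normal |

*Table 1: Models with node parameters, as $n\to\infty$. Our limits are for studentized estimators. Corollary 1 also covers the transitivity model with fixed $p$.*

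We briefly review related work. Jiang, Li and Yao (2023) and Jiang et al. (2025) study AR networks with independent edge processes. Jiang, Yao and Yu (2026) add homophily and prove consistency, with an extension to dependent edges. Czarnowske and Stammann (2025) develop inference for network panels with a linear index and additive effects, when all panel dimensions grow jointly. Dano, Graham and Sbai Sassi (2026) estimate transitivity in a logit model with pair effects by conditional likelihood, and show in a dense example that their conditioning event becomes too rare for consistency. To our knowledge, none of these results gives a limit law for the models below with unrestricted $p$.

Several of our tools have known origins.

- The predictable weights of Section 4.4 are a variant of the decorrelation recursion of Deshpande et al. (2018). See also Ying, Khamaru and Zhang (2023) and Lin, Khamaru and Wainwright (2023).
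- The pooling rule of Section 4.1 draws on the stopping rule of Lai and Siegmund (1983) and the variance-stabilizing weights of Hadad et al. (2021).
- Section 4.5 faces the feedback problem of dynamic panels (Nickell, 1981). It combines differencing (Anderson and Hsiao, 1981), leave-one-out instruments (Angrist, Imbens and Krueger, 1999), single-site conditioning (Besag, 1975) and inverse probability weighting (Robins, Rotnitzky and Zhao, 1994).
- Its first step resembles the subgraph ratio estimators of Feng et al. (2026).

Sections 2 and 3 describe the framework and two models. Section 4 presents the estimators and their theory. All proofs are in the Appendix.

*Notation.* Let $\mathcal E$ be the set of $N=p(p-1)/2$ node pairs $e=ij$, and let $\operatorname{avg}$ denote the average over $\mathcal E$. We write $|\cdot|$ for Euclidean norm or cardinality, $\|\cdot\|$ for operator norm, $\|\cdot\|_r$ for the $L^r$ norm, and $\iota_l$ for the $l$-th unit vector. Limits are taken as $n\to\infty$. The model, the true parameter and the initial networks may depend on $n$, but the positive constants $c,C$ do not. "W.p.a.1" means with probability approaching one.

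## 2 AR($m$) network framework

We observe $X_t=(X_e^t)_{e\in\mathcal E}\in\{0,1\}^{\mathcal E}$ for $t=1,\dots,n$, with natural filtration $(\mathcal F_t)$. The order $m$ is fixed and the first $m$ networks are arbitrary. For $t>m$, the entries of $X_t$ are independent given $\mathcal F_{t-1}$, with success probabilities
$$\gamma_{t,e}(\theta)=(1-X_e^{t-1})\,\alpha_e^{t-1}(\theta)+X_e^{t-1}\{1-\beta_e^{t-1}(\theta)\}$$
at $\theta=\theta_0\in\Theta\subset\mathbb R^q$. The formation and dissolution probabilities $\alpha_e^{t-1},\beta_e^{t-1}$ are known functions of $\theta$ and the previous $m$ networks. Write $\gamma_t=(\gamma_{t,e})_e$ and $\varepsilon_t=X_t-\gamma_t(\theta_0)$.

Let $\mathcal I_e$ index the parameters entering the transition probabilities of $e$, and let $\mathcal S_l=\{e:l\in\mathcal I_e\}\neq\emptyset$. Put
$$S_{\min}=\min_l|\mathcal S_l|,\qquad D=\operatorname{diag}(|\mathcal S_1|,\dots,|\mathcal S_q|),\qquad |v|_e=|v_{\mathcal I_e}|,$$
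and define $\|v\|_D^2=v^\top Dv=\sum_e|v|_e^2$.

## 3 Two AR network models

Both models are due to CFKMY and have $\theta=(a,b,\xi_1,\dots,\xi_p,\eta_1,\dots,\eta_p)^\top$. Thus $q=2p+2$ and $S_{\min}=p-1$.

### 3.1 Persistence model

Here $m=3$ and
$$\alpha_{ij}^{t-1}=\xi_i\xi_j\exp\{-1-a(1-X_{ij}^{t-2})(2-X_{ij}^{t-3})\},\qquad \beta_{ij}^{t-1}=\eta_i\eta_j\exp\{-1-bX_{ij}^{t-2}(1+X_{ij}^{t-3})\}.$$

### 3.2 Transitivity model

Let $U_{ij}^t$ and $V_{ij}^t$ be the fractions of the other $p-2$ nodes that are linked at time $t$ to both of $i,j$ and to exactly one of them, respectively. Here $m=1$ and
$$\alpha_{ij}^{t}=\frac{\xi_i\xi_j\exp(aU_{ij}^t)}{1+\exp(aU_{ij}^t)+\exp(bV_{ij}^t)},\qquad \beta_{ij}^{t}=\frac{\eta_i\eta_j\exp(bV_{ij}^t)}{1+\exp(aU_{ij}^t)+\exp(bV_{ij}^t)}.$$

In both models we take $\Theta=[0,\bar g]^2\times[\underline\lambda,\bar\lambda]^{2p}$. The positive constants $\bar g$ and $\underline\lambda<\bar\lambda$ are arbitrary, provided the formulas stay in some interval $[c_1,1-c_1]$ with $c_1>0$. For transitivity we require this for all $U,V\ge0$ with $U+V\le1$. The requirement holds automatically if $\bar\lambda\le1$.

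## 4 Estimation

### 4.1 General approach

We compute an initial estimator from the start of the sample. Each of $K$ later time segments then gives an estimate $y_k$ of a scalar $\vartheta$, with an error that is nearly a martingale difference. The conditional variances may fluctuate, so we pool the estimates until their accumulated variance reaches a level chosen early on.

Let $K_0=\lceil K^{1/2}\rceil$, $\bar y=K^{-1}\sum_ky_k$ and $\hat s^2=K_0^{-1}\sum_{k\le K_0}(y_k-\bar y)^2$. Set $\omega_k=0$ for the first $K_0$ indices, $\omega_k=K^{1/3}$ for the last $K_0$, and $\omega_k=1$ otherwise. Let $\tau$ be the first $k$ with $\sum_{j\le k}\omega_j^2(y_j-\bar y)^2\ge K\hat s^2$, or $K$ if there is none. Define
$$\hat\vartheta=\frac{\sum_{k\le\tau}\omega_ky_k}{\sum_{k\le\tau}\omega_k},\qquad \widehat{\rm se}=\frac{\hat s\sqrt K}{\sum_{k\le\tau}\omega_k}.\tag{1}$$

**Lemma 1.** *Let $K\to\infty$ and $y_k=\vartheta+\varsigma(\nu_k+r_k)$, where $\varsigma=\varsigma_n>0$ is nonrandom and $\sum_kr_k^2=o_p(1)$. Suppose the $\nu_k$ are martingale differences with conditional variances $\sigma_k^2\ge c$ and conditional fourth moments at most $C$. Then $(\hat\vartheta-\vartheta)/\widehat{\rm se}\to\mathcal N(0,1)$ in distribution, and $c'\le K\widehat{\rm se}^2/\varsigma^2\le C'$ w.p.a.1.*

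*If also $\max_k\mathbb E|\sigma_k^2-\sigma^2|\to0$ for a nonrandom $\sigma=\sigma(n)$, then $K\widehat{\rm se}^2/\varsigma^2=\sigma^2+o_p(1)$.*

### 4.2 Identification of $\theta_0$

**Condition A.** *The set $\Theta$ is compact and convex, and $\max_e|\mathcal I_e|\le C$. Each $\gamma_{t,e}$ takes values in $[c_1,1-c_1]$ and has continuous first and second partial derivatives bounded by $C$.*

**Condition B.** *The set $\Theta$ contains a sup-norm ball of constant radius around $\theta_0$. There are a constant $c_2>0$ and a window length $L=L_n$ such that, w.p.a.1,*
$$\frac1L\sum_{u=t+1}^{t+L}|\gamma_u(\theta)-\gamma_u(\theta_0)|^2\ge c_2\|\theta-\theta_0\|_D^2\quad\text{for all }\theta\in\Theta\tag{2}$$
*holds simultaneously for $2m\le t\le n-L$.*

**Remark 1.** Condition A corresponds to Conditions 1 and 2 of CFKMY, with one derivative fewer. Their Condition 3 requires the time average of $(\partial\gamma_{t,e}/\partial\theta_{\mathcal I_e})(\partial\gamma_{t,e}/\partial\theta_{\mathcal I_e})^\top$ to be nonsingular for each single $e$. In their three models, $\gamma_{t,ij}$ depends on $(\xi_i,\xi_j)$ only through $\xi_i\xi_j$. Hence
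$$\xi_i\,\partial\gamma_{t,ij}/\partial\xi_i-\xi_j\,\partial\gamma_{t,ij}/\partial\xi_j\equiv0,$$
and that matrix is always singular. Inequality (2) avoids this by pooling information over edges.

### 4.3 Initial estimation for $\theta_0$

**Proposition 1.** *Let Condition A hold. Let $\tilde\theta$ maximize over $\Theta$ the conditional likelihood of $T$ consecutive transitions, and suppose (2) holds w.p.a.1 for this one window of length $T$. Then*
$$\|\tilde\theta-\theta_0\|_D^2=O_p(q/T).$$

**Remark 2.** Condition B concerns every window, so for growing $p$ it is not formally implied by the hypotheses of CFKMY. Proposition 1 also improves their range under their own hypotheses, as follows.

Their Proposition 1 gives (2) for the whole sample. Let $\tilde\theta$ be the full-sample maximum likelihood estimator, and let $\ell$ be the log-likelihood averaged over time and over $\mathcal S_l$. Suppose $|\hat\varphi|_1=O_p(1)$ and $|\ddot\ell(\theta_0)\hat\varphi-\iota_l|_\infty=O_p(\tau_n)$. With their three bounded derivatives, Taylor's theorem and $|v|_1^2\le q\|v\|_D^2/S_{\min}$ give
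$$\tilde\theta_l-\hat\varphi^\top\dot\ell(\tilde\theta)-\theta_{0,l}=-\hat\varphi^\top\dot\ell(\theta_0)+O_p\Big(\frac q{n|\mathcal S_l|}+\frac{\tau_nq}{\sqrt{nS_{\min}}}\Big).$$
The leading term is the one that yields their limit law. In their notation, their projection vector has $\tau_n=\Delta_n^{1/2}$, and $\Delta_n\ge cq/\sqrt{nS_{\min}}$. The remainder is therefore $O_p(\Delta_n^2+\Delta_n^{3/2})$, compared with their $O_p(q^2\Delta_n^2+q\Delta_n^{3/2})$.

### 4.4 Improved estimation for $\theta_0$

Put $\Lambda=\log(2q)$ if $L>1$, and $\Lambda=\log n$ if $L=1$. Our growth condition is
$$q/S_{\min}+L\Lambda=o(n).\tag{3}$$
Choose integers $K\to\infty$ with $K^4(q/S_{\min}+L\Lambda)=o(n)$. Divide the transitions after time $2m$ into $K+1$ segments of length $T=\lfloor(n-2m)/(K+1)\rfloor$, and compute $\tilde\theta$ from the first. Set
$$h=\lfloor T/K\rfloor,\qquad T_1=T-h,\qquad \kappa=K\Lambda/h.$$
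Then $\kappa L\to0$ and $\kappa T\to\infty$. Define
$$Z_t=\frac{\partial\gamma_t}{\partial\theta^\top}D^{-1/2},\qquad \Sigma_t=\operatorname{diag}\{\gamma_{t,e}(1-\gamma_{t,e})\},\qquad H_t=Z_t^\top\Sigma_t^{-1}Z_t.$$
These are evaluated at $\theta_0$, or at $\tilde\theta$ when they carry a tilde.

In each remaining segment, relabel time as $t=1,\dots,T$. Starting from $R_0=0$, compute
$$A_t=\kappa R_{t-1},\qquad R_t=R_{t-1}-\tilde H_tA_t+T_1^{-1}\mathbf 1(t\le T_1)I_q.\tag{4}$$
If $L=1$, use instead $A_T=\tilde H_T^{+}R_{T-1}$ at the last step, where $+$ denotes the Moore–Penrose inverse. The matrices $A_t$ are predictable and satisfy $\sum_t\tilde H_tA_t=I_q-R_T$. The last $h$ steps make $R_T$ negligible.

Put $B_t=\tilde\Sigma_t^{-1}\tilde Z_tA_t$ and
$$\Psi(\theta)=\sum_{t=1}^TB_t^\top\{X_t-\gamma_t(\theta)\}.$$
Let $\hat\theta^{(k)}$ minimize $|\Psi(\theta)|$ for the $k$-th segment over $\{\theta\in\Theta:|\theta-\tilde\theta|_\infty\le1/K\}$. Applying (1) to $y_k=\hat\theta_l^{(k)}$ gives $\hat\theta_l$ and $\widehat{\rm se}_l$.

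The next condition is used only for efficiency.

**Condition C.** *There are a nonrandom $\varphi\in\mathbb R^q$ with $|\varphi|\le C$ and an integer $L'$ with $\kappa L'\to0$ such that*
$$\max_{2m\le t\le n-L'}\mathbb E\Big|\frac1{L'}\sum_{u=t+1}^{t+L'}H_u\varphi-\iota_l\Big|\to0.$$

**Theorem 1.** *Let Conditions A and B and the growth condition (3) hold, and let $l=l_n$ be any coordinate.*

*(i) We have $(\hat\theta_l-\theta_{0,l})/\widehat{\rm se}_l\to\mathcal N(0,1)$ in distribution, and $c\le n|\mathcal S_l|\,\widehat{\rm se}_l^2\le C$ w.p.a.1.*

*(ii) If Condition C also holds, then $\widehat{\rm se}_l^2/(\mathcal J_n^{-1})_{ll}\to1$ in probability. Here $\mathcal J_n=\sum_{t>m}D^{1/2}H_tD^{1/2}$ is the conditional Fisher information of the whole sample.*

The rate is optimal, since changing $\theta_l$ by $\delta$ produces a Kullback–Leibler divergence of at most $Cn|\mathcal S_l|\delta^2$. For models with node parameters, $q/S_{\min}$ is bounded, so the first term of (3) imposes no restriction.

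**Corollary 1.** *Let $\theta_0$ stay a constant distance from the boundary of $\Theta$. Both parts of Theorem 1 hold in the following cases.*

*(i) The persistence model with any sequence $p\ge3$.*

*(ii) Any fixed model satisfying Condition A for which $\sum|\gamma_t(\theta)-\gamma_t(\theta_0)|^2\ge c|\theta-\theta_0|^2$ on $\Theta$, the sum being over all histories of length $m$. This includes the transitivity model with fixed $p\ge3$.*

*One may take $L=1$ in case (i) when $p\ge n$, and $L=\lceil\log^2n\rceil$ otherwise.*

**Remark 3.** The verification of Condition B in case (i) does not use independence of the edge processes. Theorem 1(i) therefore still holds for every $p\ge3$ if both transition probabilities are multiplied by arbitrary known functions of the past networks, subject to Condition A.

Under Conditions A and B, the restriction $q=o(nS_{\min})$ is necessary up to a logarithmic factor. The next result uses the fact that only two derivatives are assumed.

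**Proposition 2.** *Let $q\ge3$, $S\ge1$ and $2(q-1)S\le N$. There is a model with $S_{\min}=2S$ that satisfies Conditions A and B with $L=1$ and absolute constants, and a coordinate $l$, such that every estimator obeys*
$$\sup_{\theta_0}\mathbb P\Big\{\sqrt{n|\mathcal S_l|}\,|\hat\theta_l-\theta_{0,l}|\ge c\Big(\frac q{nS_{\min}\log^4q}\Big)^{1/2}\Big\}\ge\frac13.$$

### 4.5 Estimation in the transitivity model

When $p$ is large, $U_e^t$ and $V_e^t$ may be constant up to fluctuations of order $p^{-1/2}$. The parameters $(a,b)$ are then nearly confounded with the node parameters. We now give an estimator for which these fluctuations suffice.

Write $g=(a,b)^\top$, $W_e^t=(U_e^t,-V_e^t)^\top$, $\lambda_i=(\lambda_i^0,\lambda_i^1)=(\xi_i,\eta_i)$ and $Y_e^t=\mathbf 1(X_e^t\ne X_e^{t-1})$. A pair $e=ij$ in state $x$ at time $t$ changes state with probability
$$\rho_{e,t}^x(\theta)=\lambda_i^x\lambda_j^x\exp\{F_g^x(W_e^t)\},\qquad\text{where}\quad F_g^0(W)-F_g^1(W)=g^\top W.\tag{5}$$
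The smooth functions $F_g^x$ are read off from Section 3.2.

A *block* consists of three consecutive transitions $X^0\to X^1\to X^2\to X^3$. Within a block, put
$$\mathcal H_e=\sigma(X^0;\ X_f^1,X_f^2,\ f\ne e),\qquad \pi_{e,u}^x(\theta)=\mathbb P_\theta(X_e^u=x\mid\mathcal H_e),\quad u=1,2.$$
These probabilities are explicit; see (A.8). Let $\operatorname{lm}(r,s)=(r-s)/\log(r/s)$ be the logarithmic mean, with $\operatorname{lm}(r,r)=r$. Define
$$z_{e,u}^x(\theta,\theta')=\frac{\mathbf 1(X_e^u=x)}{\pi_{e,u}^x(\theta')}\cdot\frac{Y_e^{u+1}-\rho_{e,u}^x(\theta)}{\operatorname{lm}\{\rho_{e,u}^x(\theta),\rho_{e,u}^x(\theta')\}}.$$
With $c_0=c_1^2/6$, set
$$w_e=W_e^2-W_e^1,\qquad \Gamma=\operatorname{avg}w_ew_e^\top,\qquad M=\Gamma+\{c_0/p-\lambda_{\min}(\Gamma)\}_+I_2.$$
Let $M_e$ be $M$ recomputed after setting $X_e^1=X_e^2=0$. The instrument $v_e=M_e^{-1}w_e$ is $\mathcal H_e$-measurable, because $W_e^u$ does not involve $X_e^u$. The block statistic is
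$$\psi(\theta,\theta')=\operatorname{avg}\,v_e\sum_{x=0}^1(-1)^x\{z_{e,2}^x(\theta,\theta')-z_{e,1}^x(\theta,\theta')\}.$$

Divide the sample into three consecutive parts of equal length up to rounding, and divide the last two parts into blocks.

**Step 1.** Put $\chi_{t,e}=Y_e^t\exp\{-F_g^x(W_e^{t-1})\}$ and $I_{tjk}=\mathbf 1(X_{ij}^{t-1}=X_{ik}^{t-1}=X_{jk}^{t-1}=x)$. Summing over $t\ge3$ in the first part and over distinct $j,k\ne i$, let
$$\tilde\lambda_i^x(g)=\Big(\frac{\sum I_{tjk}\,\chi_{t,ij}\,\chi_{t,ik}}{\sum I_{tjk}\,\chi_{t,jk}}\Big)^{1/2},$$
truncated to $[\underline\lambda,\bar\lambda]$. Use $\underline\lambda$ if the denominator vanishes. Write $\theta(g)=(g,\tilde\lambda(g))$.

**Step 2.** Let $\bar\psi(g,g')$ be the average of $\psi\{\theta(g),\theta(g')\}$ over the blocks of the second part. With $g,g'$ ranging over $[0,\bar g]^2$, let $\tilde g$ minimize
$$Q(g)=\sup_{g'}\{|\bar\psi(g,g')|-|g-g'|/2\},$$
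and put $\tilde\theta=\theta(\tilde g)$.

**Step 3.** Group the blocks of the third part into $K\asymp n$ consecutive pairs. From the first block of pair $k$, compute the arrays $z_e^x=z_{e,2}^x(\tilde\theta,\tilde\theta)$ and $\dot F_e^x=\partial_gF_{\tilde g}^x(W_e^2)$. From the second, compute $\psi_k=\psi(\tilde\theta,\tilde\theta)$. For an array $z$, let $\mathcal C_i(z)$ be the average of $(z_{ij}+z_{ij'}-z_{jj'})/2$ over distinct $j,j'\ne i$. Estimate $g$ and $\lambda_i^x$ by
$$\tilde g+\psi_k\qquad\text{and}\qquad\tilde\lambda_i^x\{1+\mathcal C_i(z^x)-\mathcal C_i(\dot F^x)^\top\psi_k\}.\tag{6}$$
Let $y_k$ be the resulting estimate of $\theta_l$ plus $\epsilon_0p^{-1/2}\zeta_k$, where the $\zeta_k$ are independent random signs and $\epsilon_0>0$ is any constant. This small perturbation serves only to keep the conditional variance away from zero. Applying (1) gives $\hat\theta_l$ and $\widehat{\rm se}_l$.

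**Theorem 2.** *In the transitivity model, let $n\to\infty$ and $p\to\infty$ at any relative speed. For every sequence of parameters $\theta_0\in\Theta$, initial networks and coordinates $l$,*
$$\frac{\hat\theta_l-\theta_{0,l}}{\widehat{\rm se}_l}\to\mathcal N(0,1)$$
*in distribution, and $c\le np\,\widehat{\rm se}_l^2\le C$ w.p.a.1.*

Since the sequences are arbitrary, the resulting confidence intervals are asymptotically valid uniformly over parameters and initial networks.

**Proposition 3.** *There is $c_*>0$ with the following property. Fix interior values $g_0,\xi,\eta$ with $|g_0|\le c_*$, and let $\theta_0$ have $\xi_i\equiv\xi$ and $\eta_i\equiv\eta$. For a suitable Erdős–Rényi initial law, every $l$ and all large $n$, there is $\theta_1\in\Theta$ with $|\theta_1-\theta_0|_\infty\le C(np)^{-1/2}$ such that every estimator obeys*
$$\max_{j=0,1}\mathbb P_{\theta_j}\{|\hat\theta_l-\theta_{j,l}|\ge c(np)^{-1/2}\}\ge1/4.$$

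**Remark 4.** The minimax rate in the transitivity model is therefore $(np)^{-1/2}$ for every coordinate. In particular, no estimator attains uniformly the rate $n^{-1/2}p^{-1}$ stated for $(a,b)$ in Remark 6 of CFKMY.

We do not claim that the estimator in Theorem 2 is efficient. Sparse networks, bounded $n$, and the degree heterogeneity model of CFKMY with diverging $p$ are not settled here.

## A Technical proofs

We repeatedly use the following consequence of Burkholder's and Minkowski's inequalities. For martingale differences $d_i$ and $r\ge2$,
$$\Big\|\sum_id_i\Big\|_r^2\le C_r\sum_i\|d_i\|_r^2.\tag{A.1}$$

### A.1 Proof of Proposition 1

The log-likelihood ratio of $\theta$ to $\theta_0$ equals
$$G(\theta)=\sum_{t,e}\varepsilon_{t,e}\{\operatorname{logit}\gamma_{t,e}(\theta)-\operatorname{logit}\gamma_{t,e}(\theta_0)\}$$
minus a sum of Bernoulli Kullback–Leibler divergences. By Pinsker's inequality and (2), $G(\tilde\theta)\ge2c_2T\|\tilde\theta-\theta_0\|_D^2$ w.p.a.1.

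Hoeffding's lemma, applied conditionally, shows that $G$ has sub-Gaussian increments for the nonrandom metric $C\sqrt T\|\cdot\|_D$. Dudley's entropy bound (van der Vaart and Wellner, 1996, Corollary 2.2.8) gives
$$\mathbb E\sup\{G(\theta):\sqrt T\|\theta-\theta_0\|_D\le r\}\le Cr\sqrt q.$$
Consider the shell $2^j\sqrt q<\sqrt T\|\theta-\theta_0\|_D\le2^{j+1}\sqrt q$. By Markov's inequality, $G$ reaches $2c_24^jq$ on this shell with probability at most $C2^{-j}$. Summing over $j\ge j_0$ and letting $j_0\to\infty$ proves the claim. ∎

### A.2 Proof of Theorem 1

*The weights.* Condition A gives $\|Z_t\|+\|H_t\|\le C$ at every parameter value, and $\|\tilde H_t-H_t\|\le C|\tilde\theta-\theta_0|_\infty$. Since $T/L\to\infty$, Proposition 1 applies to the first segment. It gives $|\tilde\theta-\theta_0|_\infty^2=O_p\{q/(TS_{\min})\}=o_p(K^{-2})$.

For a time $t$ after the first segment, let $\Omega_t$ be the event that $|\tilde\theta-\theta_0|_\infty\le1/(2K)$ and that (2) holds for all windows ending by time $t$. These events decrease, $\Omega_t\in\mathcal F_{t-1}$, and their intersection $\Omega$ has probability tending to one. We index them by segment time below.

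Letting $\theta\to\theta_0$ in (2) shows that, on $\Omega_t$ and for large $n$, each such window has $\sum_u\tilde H_u\succeq c_2LI$. Put
$$\Phi(t,u)=(I-\kappa\tilde H_t)\cdots(I-\kappa\tilde H_{u+1}).$$
Each factor has norm at most one. The product over a full window equals $I-\kappa\sum_u\tilde H_u+O(\kappa^2L^2)$, so its norm is at most $1-c_2\kappa L/2$. Hence $\|\Phi(t,u)\|\le Ce^{-c\kappa(t-u)}$ on $\Omega_t$.

By (4), $R_t=T_1^{-1}\sum_{u\le\min(t,T_1)}\Phi(t,u)$, apart from the modified last step. Thus
$$\|R_t\|\le C(\kappa T)^{-1}\exp\{-c\kappa(t-T_1)_+\}.$$
If $L=1$, this gives $\|R_{T-1}\|\le Cn^{-cK}\le C/T$. In that case $\tilde H_T\succeq c_2I$, so $R_T=0$. In both cases,
$$\|B_t\|\le C/T\ \text{ on }\Omega_t,\qquad \sum_tB_t^\top\tilde Z_t=I-R_T^\top,\qquad \|R_T\|\le C(2q)^{-cK}\ \text{ on }\Omega_T.\tag{A.2}$$

*Linearization.* In each segment let
$$\mu=\sum_t\mathbf 1_{\Omega_t}B_t^\top\varepsilon_t,\qquad \delta=D^{-1/2}\mu,\qquad \theta^*=\theta_0+\delta.$$
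By (A.2) and Hoeffding's lemma, each $\sqrt T\mu_l$ is sub-Gaussian with bounded constant, conditionally on the earlier segments. The sum of $|\mu|^2$ over the segments is therefore $O_p(Kq/T)$. It follows that $|\delta|_\infty=o_p(1/K)$ uniformly over segments. So w.p.a.1 the search region contains $\theta_0$ and every $\theta^*$.

On $\Omega$, Taylor's theorem and (A.2) give, for $\theta,\theta'$ in that region,
$$\begin{aligned}&|\Psi(\theta)-\Psi(\theta')+D^{1/2}(\theta-\theta')|\\&\qquad\le\|R_T\|\,\|\theta-\theta'\|_D+C\Big\{\sum_e\big(|\theta-\tilde\theta|_e^2+|\theta'-\tilde\theta|_e^2\big)|\theta-\theta'|_e^2\Big\}^{1/2}.\end{aligned}\tag{A.3}$$
For large $n$, the right side is at most $\|\theta-\theta'\|_D/2$. The minimizing property of $\hat\theta^{(k)}$ then gives $\|\hat\theta^{(k)}-\theta^*\|_D\le4|\Psi(\theta^*)|$.

At $(\theta,\theta')=(\theta^*,\theta_0)$, the left side of (A.3) is exactly $|\Psi(\theta^*)|$. Conditionally on the first segment,
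$$\mathbb E|\delta|_e^2\le\frac C{TS_{\min}},\qquad \sum_e\mathbb E|\delta|_e^4\le C\sum_l\frac{|\mathcal S_l|}{(T|\mathcal S_l|)^2}\le\frac{Cq}{T^2S_{\min}}.$$
Together with Proposition 1, these bounds yield
$$T\sum_k\|\hat\theta^{(k)}-\theta^*\|_D^2=O_p\Big\{Kq(2q)^{-2cK}+\frac{Kq}{TS_{\min}}\Big\}=o_p(1).\tag{A.4}$$

*Part (i).* For segment $k$, let $\nu_k=\sqrt T\mu_l+\zeta_k\mathbf 1_{\Omega_T^c}$, where the independent random signs $\zeta_k$ are used only in this proof. By (A.4),
$$\sqrt{T|\mathcal S_l|}\,(\hat\theta_l^{(k)}-\theta_{0,l})=\nu_k+r_k,\qquad \sum_kr_k^2=o_p(1).$$
The $\nu_k$ are martingale differences with bounded conditional fourth moments. On $\Omega_T$, (A.2) gives $\sum_t(B_t\iota_l)^\top\tilde Z_t\iota_l\ge1/2$, so $T\sum_t|B_t\iota_l|^2\ge c$ by Cauchy–Schwarz. Off $\Omega_T$, the sign contributes variance one. Hence $\sigma_k^2\ge c$, and Lemma 1 proves (i).

*Part (ii).* Put $x_t=\kappa T_1R_t\iota_l$. For $t\le T_1$,
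$$x_t-\varphi=-\Phi(t,0)\varphi+\kappa\sum_{u\le t}\Phi(t,u)(\iota_l-\tilde H_u\varphi).$$
Divide the sum into runs of length $L'$ and discard the incomplete run. Replace $\Phi(t,u)$ by its value at the end of its run, and $\tilde H_u$ by $H_u$. On $\Omega_t$, the total error is $O(\kappa L'+1/K)$. Condition C now gives, uniformly over $t\le T_1$ and the segments,
$$\mathbb E\,\mathbf 1_{\Omega_t}|x_t-\varphi|\le Ce^{-c\kappa t}+o(1).$$
Moreover, $x_t$ is bounded on $\Omega_t$, $\kappa T\to\infty$ and $h=o(T)$. Therefore
$$T\sum_t\mathbf 1_{\Omega_t}|\Sigma_t^{1/2}B_t\iota_l|^2=\frac1T\sum_t\varphi^\top H_t\varphi+o(1)=\iota_l^\top\varphi+o(1)$$
in $L^1$, uniformly over segments. Lemma 1 gives $n|\mathcal S_l|\widehat{\rm se}_l^2=\iota_l^\top\varphi+o_p(1)$.

Finally, $\bar H=n^{-1}\sum_{t>m}H_t$ satisfies $\bar H\succeq cI$ w.p.a.1 and $|\bar H\varphi-\iota_l|=o_p(1)$. Hence $n|\mathcal S_l|(\mathcal J_n^{-1})_{ll}=(\bar H^{-1})_{ll}=\iota_l^\top\varphi+o_p(1)$, which proves (ii). ∎

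### A.3 Proof of Corollary 1

Generate $X_e^t=\mathbf 1\{\upsilon_e^t\le\gamma_{t,e}(\theta_0)\}$ from independent uniform variables. Whatever the past, $\upsilon_e^t\le c_1$ forces state 1, and $\upsilon_e^t>1-c_1$ forces state 0.

*Case (ii).* A run of suitable bounded length is forced through all histories with probability bounded below, independently for disjoint runs. W.p.a.1, every window of length $L=\lceil\log^2n\rceil$ contains at least $cL$ such runs. This gives Condition B. The chain of histories is finite, irreducible and aperiodic. So Condition C holds with $L'=\lceil\kappa^{-1/2}\rceil$ and $\varphi=H_\infty^{-1}\iota_l$, where $H_\infty$ is the stationary mean of $H_t$.

In the transitivity model, $(U_e,V_e)$ can equal $(0,0)$, $(1,0)$ and $(0,1)$. By (5), $g$ is a Lipschitz function of the transition probabilities. So are the products $\lambda_i^x\lambda_j^x$, and then the $\lambda_i^x$ themselves, by considering a triangle.

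*Case (i).* Bounded $p$ is handled as in case (ii), since $a$, $b$ and the products are again Lipschitz functions of the transition probabilities. Let $p$ exceed a large constant.

For $u>6$ and each of the eight binary patterns, the pairs forced to show that pattern at times $u-1,u-2,u-3$ form an Erdős–Rényi graph $\mathsf G$ with edge probability $c_1^3$. Call $u$ good if all eight graphs satisfy
$$\sum_{ij\in\mathsf G}(z_i+z_j)^2\ge c_1^3(p-2)|z|^2/2\quad\text{for all }z\in\mathbb R^p.$$
We use the matrix Chernoff bound (Tropp, 2012, Theorem 1.1). It states that a sum of independent positive semidefinite $p\times p$ matrices of norm at most 2, with mean $\succeq\mu I$, has $\lambda_{\min}\le\mu/2$ with probability at most $pe^{-\mu/16}$. Hence $u$ fails to be good with probability at most $8pe^{-cp}$.

At a good time take $z_i=\log(\xi_i/\xi_{0,i})$. The log-ratio of formation probabilities is $z_i+z_j$ on pattern $(0,1,0)$, and $z_i+z_j-2(a-a_0)$ on pattern $(0,0,0)$. Thus
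$$|\gamma_u(\theta)-\gamma_u(\theta_0)|^2\ge cp\{|z|^2+|z-(a-a_0)\mathbf 1|^2\}\ge c'\{p|z|^2+p^2(a-a_0)^2\}.$$
Dissolution is treated in the same way. If $p\ge n$, all times are good w.p.a.1. Otherwise, goodness is independent at times three apart, so w.p.a.1 each window contains at least $cL$ good times. Condition B follows.

Given the initial networks, the pairs evolve independently, as eight-state chains with a uniform Doeblin constant. Write $H_t=\sum_eH_{t,e}$. Then $|H_{t,e}\varphi|^2\le C|D^{-1/2}\varphi|_e^2$, and these bounds sum to $C|\varphi|^2$. The conditional mean of $H_t$ is within $Ce^{-ct}$ of $H_\infty$ in operator norm. Also $H_\infty\succeq cI$, by Condition B for the stationary chain. With $\varphi=H_\infty^{-1}\iota_l$ and $L'$ as above, the expectation in Condition C is $O(L'^{-1/2})$. ∎

### A.4 Proof of Proposition 2

We use moment matching, as in Lepski, Nemirovski and Spokoiny (1999). Put $J=\lceil\log_2q\rceil$ and $\epsilon=(8\pi J\sqrt{nS})^{-1}$. Take $\Theta=[-1/8,1/8]^q$ and $l=q$.

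For each $k<q$, give $S$ pairs the success probability $1/2+\theta_k$, and another $S$ pairs the probability $1/2+\theta_q+\epsilon^2\cos(\theta_k/\epsilon)$. The remaining pairs have probability $1/2$. The function $\epsilon^2\cos(\cdot/\epsilon)$ has first and second derivatives bounded by one. Hence Conditions A and B hold for $|\theta_0|_\infty\le1/16$.

Consider two priors. Under both, $\theta_k=\pi\epsilon j$ with probability $2^{1-J}\binom Jj$, independently for $k<q$. The first uses even $j$ and $\theta_q=-\epsilon^2$. The second uses odd $j$ and $\theta_q=\epsilon^2$. Pairs of the second type are then fair coins under both priors. The two laws of $\theta_k$ have equal moments of every order below $J$.

For given $k$, the observations of the first type have density $\prod_i(1+2\theta_kx_i)$ relative to at most $nS$ fair signs $x_i$. Expanding this product, the squared $L^2$ distance between the two mixtures is at most
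$$\sum_{r\ge J}(nS)^r(2\pi\epsilon J)^{2r}=\sum_{r\ge J}16^{-r}.$$
The full mixtures are therefore within total variation $q4^{-J}\le1/3$. So every estimator errs by at least $\epsilon^2$, with probability at least $1/3$, at some parameter value. Since $|\mathcal S_q|=(q-1)S$, the claim follows. ∎

### A.5 Proof of Theorem 2

Within a block, all moments are conditional on the past up to $X^0$. Let $\nabla_{u,f}$ denote the change in a function when $X_f^u$ is flipped, for $u=1,2,3$. Put $J_{ef}=1$, $p^{-1}$ or $p^{-2}$ according as $e$ and $f$ are equal, share one node (written $e\sim f$), or are disjoint. The symmetric matrix $J$ has row sums at most 4, so $\|J\|\le4$.

Call an array $(s_e)$ of functions of the block *regular* if $|s_e|\le C$ and $|\nabla_{u,f}s_e|\le CJ_{ef}$ for all configurations. The arrays $X_e^u$ and $W_e^u$ are regular, and so are uniformly smooth functions of regular arrays. Write $\bar z_{e,u}^x=\mathbb E(z_{e,u}^x\mid\mathcal H_e)$ and
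$$d(\theta)=|g-g_0|+\Big(\frac1p\sum_i|\lambda_i-\lambda_{0,i}|^4\Big)^{1/4},\qquad d_{ij}(\theta)=d(\theta)+|\lambda_i-\lambda_{0,i}|+|\lambda_j-\lambda_{0,j}|.$$
We need three lemmas, proved in Section A.7. Their constants are uniform over $\Theta$ and $X^0$, for large $p$.

**Lemma 2.** *For any function $G$ of the block and $r\ge2$,*
$$\|G-\mathbb EG\|_r^2\le C_r\sum_{u,f}\|\nabla_{u,f}G\|_r^2.$$

**Lemma 3.** *The arrays $z_{e,u}^x$ and $\bar z_{e,u}^x$ are regular. So are their derivatives in $(\theta,\theta')$ along any direction of sup-norm one. Moreover,*
$$\bar z_{e,u}^x(\theta,\theta')=\log\{\rho_{e,u}^x(\theta_0)/\rho_{e,u}^x(\theta)\}+O\{d_e(\theta)d_e(\theta')\}.$$

**Lemma 4.** *(i) We have $\operatorname{avg}|v_e|^2\le Cp$. The matrix $P=\operatorname{avg}v_ew_e^\top$ satisfies $\mathbb E\|P-I\|^2\le C/p$.*

*(ii) If $(s_e)$ is regular and $\mathbb E(s_e\mid\mathcal H_e)=0$, then $\operatorname{avg}v_es_e$ has mean zero and $L^4$ norm at most $Cp^{-1/2}$.*

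By (5), the alternating sum of the logarithms in Lemma 3 over $x$ and $u$ is exactly $w_e^\top(g_0-g)$. Cauchy–Schwarz and Lemma 4(i) therefore give
$$\psi(\theta,\theta')=P(g_0-g)+\mu(\theta,\theta')+O\{\sqrt p\,d(\theta)d(\theta')\},\tag{A.5}$$
where $\mu$ is $\psi$ with each $z$ replaced by $z-\bar z$. By Lemmas 3 and 4(ii), $\mu$ has mean zero and $L^4$ norm $O(p^{-1/2})$. As a map from $(\Theta^2,|\cdot|_\infty)$ into $L^4$, it is Lipschitz with constant $O(p^{-1/2})$.

*Step 1.* Let $N_t$ and $N_t'$ be the time-$t$ terms of the numerator and denominator at $g_0$, averaged over $(j,k)$. Conditional independence gives
$$\mathbb E\{N_t-(\lambda_{0,i}^x)^2N_t'\mid\mathcal F_{t-2}\}=0,\qquad \mathbb E(N_t'\mid\mathcal F_{t-2})\ge c.$$
Flipping a pair changes these averages by $O(p^{-1})$ if the pair contains $i$, and by $O(p^{-2})$ otherwise. By Lemma 2, their conditionally centred $L^4$ norms are $O(p^{-1/2})$.

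Apply (A.1) separately to even and odd times. The centred sums have $L^4$ norm $O(\sqrt{n/p})$, and hence $\mathbb P(\sum_tN_t'<c'n)\le C(np)^{-2}$. Together with the truncation, this gives
$$\|\tilde\lambda_i^x(g_0)-\lambda_{0,i}^x\|_4\le C(np)^{-1/2}.\tag{A.6}$$
Every nonzero summand has a bounded logarithmic derivative in $g$, so $|\theta(g)-\theta(g')|_\infty\le C|g-g'|$. Thus $d\{\theta(g)\}\le\delta+C|g-g_0|$, where $\delta=d\{\theta(g_0)\}=O_p\{(np)^{-1/2}\}$.

*Step 2.* Condition on the first part, and let $\bar\mu(g,g')$ be the block average of $\mu\{\theta(g),\theta(g')\}$. By (A.1), its $L^4$ norm and its $L^4$ Lipschitz constant are $O\{(np)^{-1/2}\}$. For a continuous process on a square, these two bounds control the $L^4$ norm of the supremum (van der Vaart and Wellner, 1996, Theorem 2.2.4). Hence
$$\Delta:=\sup_g\{|\bar\mu(g,g_0)|+|\bar\mu(g_0,g)|\}=O_p\{(np)^{-1/2}\}.$$
Now $\sqrt p\,\delta=o_p(1)$, and the block average of $P$ is $I+o_p(1)$. So (A.5) gives, w.p.a.1 and for all $g$,
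$$Q(g_0)\le\Delta+C\sqrt p\,\delta^2,$$
$$Q(g)\ge|\bar\psi(g,g_0)|-\tfrac12|g-g_0|\ge\tfrac14|g-g_0|-\Delta-C\sqrt p\,\delta^2.$$
Consequently $|\tilde g-g_0|=O_p\{(np)^{-1/2}\}$. With (A.6), for any given node $i$,
$$\tilde d:=d(\tilde\theta)+|\tilde\lambda_i-\lambda_{0,i}|=O_p\{(np)^{-1/2}\}.\tag{A.7}$$

*Step 3.* Let $P_k$ and $\mu_k=\mu(\tilde\theta,\tilde\theta)$ belong to the second block of pair $k$. By (A.5),
$$\tilde g+\psi_k-g_0=\mu_k+O(\|P_k-I\|\tilde d+\sqrt p\,\tilde d^2).$$
The contrast $\mathcal C_i$ maps an additive array $(t_j+t_{j'})_{jj'}$ to $t_i$. So Lemma 3 and Taylor's theorem give
$$\mathcal C_i(\bar z^x)=\log(\lambda_{0,i}^x/\tilde\lambda_i^x)+\mathcal C_i(\dot F^x)^\top(g_0-\tilde g)+O(\tilde d^2).$$
The error of the second estimate in (6) is therefore
$$\tilde\lambda_i^x\{\mathcal C_i(z^x-\bar z^x)-\mathcal C_i(\dot F^x)^\top\mu_k\}+O(\|P_k-I\|\tilde d+\sqrt p\,\tilde d^2).$$
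The term $\mathcal C_i(z^x-\bar z^x)$ has mean zero. It obeys the same flip bounds as in Step 1, so its $L^4$ norm is $O(p^{-1/2})$. The coefficient $\mathcal C_i(\dot F^x)$ is bounded and is known before the second block starts.

For either kind of coordinate we thus have $y_k=\theta_{0,l}+p^{-1/2}(\nu_k+r_k)$. The $\nu_k$, which include $\epsilon_0\zeta_k$, are martingale differences with conditional variances at least $\epsilon_0^2$ and bounded conditional fourth moments. By (A.7) and Lemma 4(i),
$$\sum_kr_k^2\le Cp\,\tilde d^2\sum_k\|P_k-I\|^2+Cnp^2\tilde d^4=O_p(p^{-1}+n^{-1}).$$
Lemma 1 completes the proof. ∎

### A.6 Proof of Proposition 3

For $r\in[0,1]$, let $\bar W=(r^2,-2r(1-r))^\top$, and let $\bar\alpha,\bar\beta$ be the transition probabilities at $\bar W$ under $\theta_0$. By continuity, we can choose $r$ with $r=\bar\alpha/(\bar\alpha+\bar\beta)$. Let $X^*$ be the stationary process with independent edges and constant transition probabilities $\bar\alpha,\bar\beta$. Its statistics satisfy $\|W_e^{*t}-\bar W\|_2\le Cp^{-1/2}$.

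Start from $X_1=X_1^*$ and drive both processes by the same uniform variables. Then
$$\mathbb E(|X_e^{t+1}-X_e^{*,t+1}|\mid\text{past})\le(1-2c_1)|X_e^t-X_e^{*t}|+C|g_0|\,|W_e^t-\bar W|.$$
Let $x_t$ be the largest $L^2$ norm, over nodes $i$, of the fraction of pairs containing $i$ on which the two processes differ at time $t$. Then $\|W_e^t-\bar W\|_2\le C(x_t+p^{-1/2})$. Conditional independence gives
$$x_{t+1}\le(1-2c_1+C|g_0|)x_t+Cp^{-1/2}.$$
For small $c_*$, it follows that $\mathbb E|W_e^t-\bar W|^2\le C/p$ for all $t$ and $e$.

Increase coordinate $l$ by $\epsilon(np)^{-1/2}$. If it is a node parameter, the Kullback–Leibler divergence is at most $C\epsilon^2$. If it is $a$ or $b$, also adjust the common values $\xi,\eta$ so that $\bar\alpha,\bar\beta$ are unchanged. Then
$$|\gamma_{t+1,e}(\theta_1)-\gamma_{t+1,e}(\theta_0)|\le C\epsilon(np)^{-1/2}|W_e^t-\bar W|,$$
and the divergence is at most $Cnp^2\cdot\epsilon^2(np)^{-1}p^{-1}=C\epsilon^2$. For small $\epsilon$, Pinsker's inequality bounds the total variation by $1/2$. The two-point testing bound proves the claim. ∎

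### A.7 Proofs of auxiliary lemmas

#### A.7.1 Proof of Lemma 1

Take $\vartheta=0$ and $\varsigma=1$, and let $c\le\sigma_k^2\le C$. Then $\bar y=O_p(K^{-1/2})$ and $\hat s^2=s_0^2+o_p(1)$, where $s_0^2=K_0^{-1}\sum_{k\le K_0}\sigma_k^2$. Put
$$V_k=\sum_{j\le k}\omega_j^2\sigma_j^2,\qquad G_k=\sum_{j\le k}\omega_j\nu_j.$$
Let $k_1$ be the first index with $\sum_{j\le k_1}\omega_j^2\ge2CK/c$. It exists for large $K$, since the total is at least $K^{7/6}$. We have $\sum_{j\le k_1}\omega_j^2=O(K)$ and $\sum_{j\le k_1}\omega_j^4=O(K^{5/3})$. Doob's inequality and Cauchy–Schwarz give
$$\max_{k\le k_1}\Big|\sum_{j\le k}\omega_j^2(y_j-\bar y)^2-V_k\Big|=o_p(K),\qquad \sum_{j\le k_1}\omega_j|r_j|=o_p(\sqrt K).$$

For $|\epsilon|<c$, let $\tau_\epsilon$ be the first $k$ with $V_k\ge K(s_0^2+\epsilon)$. This is a stopping time in $(K_0,k_1]$. For each $\epsilon>0$, we have $\tau_{-\epsilon}\le\tau\le\tau_\epsilon$ w.p.a.1. By Doob's inequality, the oscillation of $G$ on $[\tau_{-\epsilon},\tau_\epsilon]$ has second moment at most $C(\epsilon K+K^{2/3})$. Hence $G_\tau=G_{\tau_0}+o_p(\sqrt K)$.

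The martingale differences $\omega_k\nu_k\mathbf 1(k\le\tau_0)/(s_0\sqrt K)$ have conditional variances summing to $1+o(1)$, and fourth moments summing to $o(1)$. Their sum is therefore asymptotically standard normal (Hall and Heyde, 1980, Corollary 3.1; the nesting condition is not needed when the limiting variance is constant). This proves the limit law.

Next, $V_\tau=Ks_0^2+o_p(K)$. If $\tau\le K-K_0$, then $\sum_{k\le\tau}\omega_k=\sum_{k\le\tau}\omega_k^2\ge V_\tau/C$. Otherwise the sum is at least $K-2K_0$. It never exceeds $K+O(K^{5/6})$. This gives the order of $\widehat{\rm se}$.

Under the last assumption, $s_0^2=\sigma^2+o_p(1)$ and $V_k=k\sigma^2+o_p(K)$ uniformly for $k\le K-K_0$. Hence $\tau/K\to1$ and $\sum_{k\le\tau}\omega_k=K+o_p(K)$, which proves the last claim. ∎

#### A.7.2 Proof of Lemma 2

Put $G_u=\mathbb E(G\mid X^1,\dots,X^u)$. Reveal the entries of $X^u$ one at a time. They are conditionally independent, so the martingale increment at $f$ is bounded by a conditional expectation of $|\nabla_{u,f}G_u|$. By (A.1),
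$$\|G-\mathbb EG\|_r^2\le C_r\sum_{u,f}\|\nabla_{u,f}G_u\|_r^2.$$
For $u'<u$, the Markov property gives $\|\nabla_{u',f}G_u\|_r\le\|\nabla_{u',f}G_{u+1}\|_r$.

Flipping $X_f^u$ changes the success probability of $X_e^{u+1}$ by at most $CJ_{ef}$. Change these probabilities one at a time. Every intermediate product law has density at most $\prod_e(1+CJ_{ef})\le C$ relative to the original law. Therefore
$$\|\nabla_{u,f}G_u\|_r\le C\|\nabla_{u,f}G_{u+1}\|_r+C\sum_eJ_{ef}\|\nabla_{u+1,e}G_{u+1}\|_r.$$
Since $\|J\|\le4$ and $G_3=G$, two backward steps complete the proof. ∎

#### A.7.3 Proof of Lemma 3

By Bayes' formula,
$$\operatorname{logit}\pi_{e,1}^1(\theta)=\operatorname{logit}\mathbb P_\theta(X_e^1=1\mid X^0)+\sum_{f\sim e}\log\frac{\mathbb P_\theta(X_f^2\mid X^1\text{ with }X_e^1=1)}{\mathbb P_\theta(X_f^2\mid X^1\text{ with }X_e^1=0)}.\tag{A.8}$$
Also, $\pi_{e,2}^1=\pi_{e,1}^0\rho_{e,1}^0+\pi_{e,1}^1(1-\rho_{e,1}^1)$.

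For $e=ij$ and $f=ik$, the summand in (A.8) is the increment of a smooth function of $W_f^1$ over the step $(p-2)^{-1}(X_{jk}^1,2X_{jk}^1-1)^\top$. It is thus $O(p^{-1})$. Flipping $X_f^2$, $X_f^1$ or $X_{jk}^1$ changes it by $O(p^{-1})$. Flipping any other $X_{f'}^1$ with $f'\sim f$ changes it by $O(p^{-2})$. No other flip affects it.

Summing over $f$ shows that (A.8) is regular. The same count applies to its directional derivatives in $\theta$. It also gives $|\pi_{e,u}^x(\theta')-\pi_{e,u}^x(\theta_0)|\le Cd_e(\theta')$, and shows that these probabilities are bounded away from zero.

Given $\mathcal H_e$ and $X_e^u=x$, the pair changes state with probability $\rho_{e,u}^x(\theta_0)$, which is $\mathcal H_e$-measurable. Suppressing indices, we obtain
$$\bar z=\frac{\pi(\theta_0)\operatorname{lm}\{\rho(\theta),\rho(\theta_0)\}}{\pi(\theta')\operatorname{lm}\{\rho(\theta),\rho(\theta')\}}\,\log\frac{\rho(\theta_0)}{\rho(\theta)}.$$
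The first factor is $1+O\{d_e(\theta')\}$ and the second is $O\{d_e(\theta)\}$. Both $z$ and $\bar z$, and their directional derivatives, are smooth functions of regular arrays. ∎

#### A.7.4 Proof of Lemma 4

*Part (i).* Deleting $e$ changes at most $2p$ of the vectors $w_f$, each by $O(p^{-1})$. For a unit vector $\phi$, it therefore changes $(\phi^\top\Gamma\phi)^{1/2}$ by $O(p^{-3/2})$. The same holds for $\lambda_{\min}(\Gamma)^{1/2}$, so the ridge term in $M$ changes by $O(p^{-2})$. As $M\succeq(c_0/p)I$,
$$(1-C/p)M\preceq M_e\preceq(1+C/p)M.$$
Since $\operatorname{avg}|M^{-1/2}w_e|^2\le2$, it follows that
$$\operatorname{avg}|v_e|^2\le Cp,\qquad \operatorname{avg}|v_e-M^{-1}w_e|\le Cp^{-1/2}.\tag{A.9}$$
Thus $P=M^{-1}\Gamma+O(p^{-1/2})$ with $\|M^{-1}\Gamma\|\le1$. It remains to show that $\mathbb P(M\ne\Gamma)\le C/p$.

Given $X^1$, the vector $W_e^2$ is an average of $p-2$ independent vectors. Each takes each of the values $(0,0)$, $(1,0)$ and $(0,-1)$ with probability at least $c_1^2$, and so has covariance $\succeq(c_1^2/3)I$. Hence
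$$\bar\Gamma:=\mathbb E(\Gamma\mid X^1)\succeq(2c_0/p)I.$$
For a unit vector $\phi$,
$$|\nabla_{2,f}\,\phi^\top\Gamma\phi|\le Cp^{-3}\sum_{e\sim f}(|\phi^\top w_e|+p^{-1}).$$
The Efron–Stein and Cauchy–Schwarz inequalities give
$$\operatorname{Var}(\phi^\top\Gamma\phi\mid X^1)\le Cp^{-2}(\phi^\top\bar\Gamma\phi+p^{-2})\le Cp^{-1}(\phi^\top\bar\Gamma\phi)^2.$$
By polarization, $\mathbb E\|\bar\Gamma^{-1/2}\Gamma\bar\Gamma^{-1/2}-I\|^2\le C/p$. Chebyshev's inequality then bounds $\mathbb P\{\lambda_{\min}(\Gamma)<c_0/p\}$ by $C/p$.

*Part (ii).* The mean is zero because $v_e$ is $\mathcal H_e$-measurable. By (A.9), it suffices to bound $M^{-1}\operatorname{avg}w_es_e$. Put
$$\Gamma_0=\mathbb E\Gamma\succeq(2c_0/p)I,\qquad h_e=\Gamma_0^{-1/2}w_e,\qquad G=\sum_eh_es_e.$$
Then $\mathbb EG=0$. Lemma 2 gives $\|w_e-\mathbb Ew_e\|_8\le Cp^{-1/2}$. Since $\sum_e\mathbb E|h_e|^2=2N$, it follows that $\sum_e\|h_e\|_8^2\le CN$.

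Writing $\nabla=\nabla_{u,f}$, we have
$$\nabla G=\sum_e(h_e+\nabla h_e)\nabla s_e+\sum_e(\nabla h_e)s_e.$$
The first sum has $L^8$ norm at most $C\sum_eJ_{ef}(\|h_e\|_8+1)$. The squares of these bounds sum over $f$ to at most $CN$.

The second sum vanishes if $u=3$. For $u\le2$ and $f=ik$, it equals $\pm(p-2)^{-1}\Gamma_0^{-1/2}(G_{ik}+G_{ki})$, where
$$G_{ik}=\sum_{j\ne i,k}(X_{jk}^u,\,2X_{jk}^u-1)^\top s_{ij}.$$
Here $\mathbb EG_{ik}=0$, because $X_{jk}^u$ is $\mathcal H_{ij}$-measurable. Flipping a pair that meets $\{i,k\}$ changes $G_{ik}$ by $O(1)$. Any other flip changes it by $O(p^{-1})$. By Lemma 2, $\|G_{ik}\|_8\le C\sqrt p$, so the second sum has $L^8$ norm $O(1)$. A further application of Lemma 2 gives $\|G\|_8\le Cp$.

Finally, for a unit vector $\phi$,
$$\phi^\top\Gamma_0\phi\le2\phi^\top\Gamma\phi+2\operatorname{avg}|w_e-\mathbb Ew_e|^2+C/p.$$
Hence $\|M^{-1/2}\Gamma_0^{1/2}\|^2\le C(1+p\operatorname{avg}|w_e-\mathbb Ew_e|^2)$, which is bounded in $L^4$. Since
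$$|M^{-1}\operatorname{avg}w_es_e|\le C\sqrt p\;\|M^{-1/2}\Gamma_0^{1/2}\|\;|G|/N,$$
Hölder's inequality bounds the $L^4$ norm of the left side by $Cp^{3/2}/N\le C'p^{-1/2}$. ∎
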